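# Black holes with a varying vector norm in the quadratic-order extended vector-tensor theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric vacuum solutions with a nonzero radial vector component in Class A4 of the quadratic-order extended vector-tensor theories. This degenerate class contains the quartic-order (beyond-)generalized Proca theories. We prescribe neither the metric functions, nor the electric potential, nor the norm of the vector field. For arbitrary coupling functions, the field equations reduce to one ordinary differential equation and one algebraic equation, both independent of the mass, and the metric follows from an explicit formula. Under a nondegeneracy condition, we determine all solutions whose norm and potential converge at infinity, and prove that their $1/r$ series converge. The known neutral Schwarzschild and Schwarzschild-(anti-)de Sitter solutions then extend to families of charged black holes, without the tuning relations that were previously required. We also integrate the equations in two infinite classes of theories. One of them contains an elementary, asymptotically flat black hole with a varying norm and an unbounded charge-to-mass ratio.

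## I. Introduction

### A. Black holes in vector-tensor theories

A minimally coupled Proca field cannot provide hair for a static black hole [1]. This conclusion fails in the generalized Proca theories [2], where the vector field has derivative couplings. For the coupling $\beta G^{\mu\nu}A_\mu A_\nu$ with $\beta=1/4$, Chagoya, Niz and Tasinato [3] found a Schwarzschild black hole carrying an electric field. Its counterpart with a cosmological constant was obtained in Ref. [4].

Minamitsuji [5] generalized these solutions to the extended vector-tensor theories of Kimura, Naruko and Yoshida [6]. That work prescribes the metric, the potential $A_t=q+Q/r$ and a constant norm $Y=A^\mu A_\mu$, and solves for the couplings. A charged solution requires one extra relation among the couplings, and a charged Schwarzschild solution requires two. Solutions with a varying norm were left as an open problem.

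Such solutions have been studied in particular models. The closest work is that of Babichev, Charmousis and Hassaine [7]. For the Einstein-tensor coupling, they reduced the equations to one algebraic and one differential equation, and solved them completely for $\beta=1/4$. For other $\beta$ they treated the case in which an integration constant vanishes, which is $Z=0$ in the notation below. Formal series and numerical solutions for this coupling and for power-law couplings appear in Refs. [8,9]. In the beyond-generalized Proca theories [10], Ref. [11] found that the equations cannot be solved for their highest derivatives, and imposed supplementary conditions, including a constant norm. More recent results concern constant-norm bumblebee solutions [12], Proca theories of Gauss-Bonnet type [13], and rotating solutions of special models [14].

We treat arbitrary coupling functions, and borrow two ideas in doing so. In shift-symmetric scalar-tensor theories, the kinetic term is known to obey an algebraic equation independent of the mass [15,16]. We look for the vector analogue of this property, as Ref. [7] did for one coupling. Our change of variables is modeled on the conformal, disformal and rescaling transformations of Ref. [6].

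### B. The quadratic-order extended vector-tensor theories

Let $S_{\mu\nu}=2\nabla_{(\mu}A_{\nu)}$ and $F_{\mu\nu}=2\nabla_{[\mu}A_{\nu]}$, and let $\mathcal R$ be the Ricci scalar. The action is [5,6]

$$
\begin{aligned}
S={}&\int d^4x\sqrt{-g}\,\big(f_0+f_2\mathcal R+\mathcal L_C\big),\\
4\mathcal L_C={}&\alpha_1S_{\mu\nu}S^{\mu\nu}+\alpha_2(S^\mu{}_\mu)^2+\alpha_3A^\mu A^\nu S_{\mu\nu}S^\rho{}_\rho+\alpha_4A^\mu A^\nu S_{\mu\rho}S_\nu{}^\rho\\
&+\alpha_5(A^\mu A^\nu S_{\mu\nu})^2+\alpha_6F_{\mu\nu}F^{\mu\nu}+\alpha_7A^\mu A^\nu F_{\mu\rho}F_\nu{}^\rho+\alpha_8A^\mu A^\nu F_\mu{}^\rho S_{\nu\rho}.
\end{aligned}\tag{1}
$$

We take the couplings to be real analytic functions of $Y$ on an open interval $I$. A subscript $Y$ denotes a derivative. Class A is defined by $\alpha_2=-\alpha_1$. We introduce

$$
Z=f_2-Y\alpha_1,\qquad b=-\alpha_1-\alpha_6-\tfrac12Y(\alpha_4+\alpha_7+\alpha_8).\tag{2}
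$$

These multiply the kinetic terms of the tensor modes and of the electric field, and we assume that neither vanishes on $I$. We define $\sigma(Y)$ and $\tau(Y)$, up to constants, by

$$
\sigma_Y=\frac{4f_{2,Y}-2\alpha_1+Y\alpha_3}{8Z},\qquad
\tau_Y=\frac{2\alpha_3+2\alpha_4+\alpha_8+16\alpha_1\sigma_Y}{4b}.\tag{3}
$$

The degeneracy conditions, which select Class A4 (see Sec. VI), are

$$
\begin{aligned}
\mathcal E_1&:=\alpha_3+\alpha_4+Y\alpha_5-24Z\sigma_Y^2=0,\\
\mathcal E_2&:=\alpha_5-4\alpha_3\sigma_Y-8\alpha_1\sigma_Y^2-2b\tau_Y^2=0.
\end{aligned}\tag{4}
$$

### C. The static and spherically symmetric solutions

We write the general static, spherically symmetric configuration as

$$
ds^2=-f\,dt^2+\frac{N^2}{f}dx^2+r^2d\Omega^2,\qquad
A=a\,dt+\frac{Nj}{f}dx,\qquad j^2=P:=a^2+fY,\tag{5}
$$

where all functions depend on $x$. For $x=r$, the usual metric function $g^{rr}$ is $h=f/N^2$.

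As in Ref. [5], we consider the branch $j\neq0$. On it, $Y$ can replace the radial component as an independent field. A solution of the resulting equations defines a real vector field wherever $P>0$.

### D. The plan of this paper

Section II reduces the field equations. Section III finds all constant-norm solutions. Section IV proves existence and uniqueness when the norm may vary, and Sec. V gives exact solutions. Section VI identifies Eq. (4) with the known degeneracy conditions. Section VII treats the (beyond-)generalized Proca theories, and Sec. VIII concludes. The appendices derive the reduced Lagrangian and check two limits.

## II. The reduction of the field equations

### A. The reduced Lagrangian

Appendix A shows that, up to a total derivative, the action reduces on (5) to

$$
L=N(r^2f_0+2f_2)+K/N,\tag{6}
$$

$$
\begin{aligned}
K={}&2Zr'(rf)'+2Z\sigma_YY'(r^2f'+4rr'f)+\tfrac14(\alpha_3+\alpha_4+Y\alpha_5)r^2fY'^2\\
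&-2\alpha_1r'(ra^2)'+\alpha_3rr'a^2Y'+\tfrac12br^2a'^2+\tfrac14r^2\big[(2\alpha_3+2\alpha_4+\alpha_8)aa'Y'+\alpha_5a^2Y'^2\big].
\end{aligned}\tag{7}
$$

A prime denotes $d/dx$.

Set $R=e^\sigma r$ and $\Phi=e^\tau a$. By direct expansion, using Eq. (3), the two lines of Eq. (7) equal, respectively,

$$
2Ze^{-4\sigma}R'(Re^{2\sigma}f)'+\tfrac14\mathcal E_1r^2fY'^2,\tag{8a}
$$

$$
-2e^{-\sigma}R'\Big[\alpha_1(ra^2)'-\big(\alpha_1\sigma_Y+\tfrac12\alpha_3\big)ra^2Y'\Big]+\tfrac12be^{-2\tau}r^2\Phi'^2+\tfrac14\mathcal E_2r^2a^2Y'^2.\tag{8b}
$$

We now define the following functions of $Y$:

$$
\begin{gathered}
\lambda_Y=-\frac{e^{2\sigma-2\tau}}{Z}\Big[2\alpha_1(\sigma_Y+\tau_Y)+\frac{\alpha_3}{2}\Big],\qquad
u=\frac{e^{2\sigma-2\tau}\alpha_1}{Z}-\lambda,\\
k=\frac{e^{2\sigma-2\tau}b}{2Z},\qquad \kappa=k+2u,\\
U=Zf_0e^{-6\sigma},\qquad V=2Zf_2e^{-4\sigma},\qquad w=-YZ^2e^{2\tau-6\sigma}.
\end{gathered}\tag{9}
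$$

The square bracket in Eq. (8b) equals $Ze^{-3\sigma}[u(R\Phi^2)'+(\lambda R\Phi^2)']$. With $\tilde f=e^{2\sigma}f-\lambda\Phi^2$ and $n=Ne^{4\sigma}/Z$, we obtain

$$
L=n(R^2U+V)+\frac1n\Big[2R'(R\tilde f)'-2uR'(R\Phi^2)'+kR^2\Phi'^2\Big]+\frac{r^2Y'^2}{4N}\big(\mathcal E_1f+\mathcal E_2a^2\big).\tag{10}
$$

The map $(N,f,r,a,Y)\mapsto(n,\tilde f,R,\Phi,Y)$ is algebraic and invertible. The last term vanishes by Eq. (4), so $Y$ is an auxiliary field and $L$ is linear in $\tilde f$.

We shall also need

$$
u_Y=e^{2\sigma-2\tau}\Big[\Big(\frac{\alpha_1}{Z}\Big)_Y+\frac{4\alpha_1\sigma_Y+\alpha_3/2}{Z}\Big],\qquad V_Y=2wu_Y.\tag{11}
$$

The first identity follows from Eq. (9). The second follows from the first and the relations

$$
YZ^2(\alpha_1/Z)_Y=Zf_{2,Y}-f_2Z_Y-Z\alpha_1,\qquad
Y\big(4\alpha_1\sigma_Y+\tfrac12\alpha_3\big)=4f_2\sigma_Y-2f_{2,Y}+\alpha_1 .
$$

### B. The master equations

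Let a dot denote $R\,d/dR$, and put $p=\dot\Phi$ and $B=\Phi+p$.

**Result 1.** *Suppose that $j\ne0$ and that $R$ is not constant. After a constant rescaling of $t$, the field equations are equivalent to*

$$
R^2U_Y=\Psi:=2u_Y(B^2-w)-\kappa_Yp^2,\tag{12a}
$$

$$
k\dot B=\Gamma\dot Y,\qquad \Gamma:=2u_YB-\kappa_Yp,\tag{12b}
$$

*together with $r=e^{-\sigma}R$, $a=e^{-\tau}\Phi$, $N\,dx=Ze^{-4\sigma}dR$ and*

$$
f=\frac{Ur^2}{6}+Zf_2e^{-6\sigma}+\frac{\alpha_1a^2}{Z}-e^{-2\sigma}\Big[kp\Big(\Phi+\frac p2\Big)+\frac{2m}{R}-\frac1{3R}\int R\,\Psi\,dY\Big],\tag{13}
$$

*where $m$ is an integration constant.*

To derive this, we first vary $\tilde f$, which gives $(R'/n)'=0$. The constant $R'/n$ is nonzero and can be set to one by rescaling $t$. Thus $R$ is a good coordinate, and we take $x=R$ and $n=1$ after the variation. The equation for $R$ follows from the others by reparametrization invariance, since $R'\neq0$.

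Put $X=(R\Phi^2)'=\Phi^2+2\Phi p=B^2-p^2$. The variations of $Y$, $\Phi$ and $n$ give

$$
R^2U_Y+V_Y=2u_YX-k_Yp^2,\tag{14a}
$$

$$
(Rkp)'=2\Phi\dot u,\tag{14b}
$$

$$
(R\tilde f)'=\Sigma:=\tfrac12(R^2U+V)+uX-\tfrac12kp^2.\tag{14c}
$$

By Eq. (11) and $\dot B=p+\dot p$, the first two are Eqs. (12a) and (12b). Differentiating $\Sigma$ and using Eqs. (14a) and (14b), we find

$$
\dot\Sigma=R^2U+2\dot u(\Phi^2+\Phi p)+u\dot X+kp^2=R^2U+(R\kappa\Phi p)'.
$$

Since $(R^2\tilde f')'=\dot\Sigma$, it follows that

$$
R^2\tilde f'=2m+R\kappa\Phi p+\int R^2U\,dR.
$$

Substitution into $\tilde f=\Sigma-R\tilde f'$ gives

$$
\tilde f=\frac V2+u\Phi^2-kp\Big(\Phi+\frac p2\Big)-\frac{2m}R+\frac{R^2U}2-\frac1R\int R^2U\,dR .
$$

An integration by parts and Eq. (12a) turn this into Eq. (13). The free constant $m$ exhausts the solutions of the linear equation (14c), which completes the derivation.

Equations (12) contain neither $f$ nor $m$, so the profiles of $A_t$ and $Y$ are the same for every mass. Differentiating Eq. (12a) and using Eq. (12b), we obtain

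$$
(H-R^2U_{YY})\,\dot Y=2(\Psi-\kappa_Yp^2),\qquad H:=\Psi_Y+\frac{2\Gamma^2}{k},\tag{15}
$$

where $\Psi_Y$ is taken at fixed $B$ and $p$.

If $U$ is constant, as when $f_0=0$, then $\Psi=0$ and Eq. (13) contains no integral. Where $\kappa_Yp\neq0$, we can solve $\Psi=0$ for $p(Y,B)$. The problem is then the single first-order equation $dB/dY=\Gamma/k$, followed by a quadrature for $R$ from Eq. (15).

## III. The solutions with a constant norm

Given a reference value $Y_0\in I$, we divide the action by $Z(Y_0)$ and fix the integration constants so that

$$
Z=1,\qquad \sigma=\tau=\lambda=0\qquad\text{at }Y=Y_0 .
$$

In this section all couplings are evaluated at $Y_0$.

If $Y\equiv Y_0$, Eq. (12b) makes $B$ a constant $q$, and hence $a=q+Q/r$. Equation (12a) then holds if and only if

$$
U_Y=0,\qquad u_Y(q^2+Y_0)=0,\qquad \kappa_YQ=0.\tag{16}
$$

Equation (13) gives

$$
f=h=1+\alpha_1(q^2+Y_0)-\frac{2M}r-\frac\Lambda3r^2+\frac{\kappa Q^2}{2r^2},\tag{17}
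$$

with $\Lambda=-U(Y_0)/2$ and $M=m-\kappa qQ/2$.

The Coulomb potential and the Reissner-Nordström form, which were assumptions in Ref. [5], are therefore forced by a constant norm. This conclusion does not require Eq. (4), because the last term of Eq. (10) is quadratic in $Y'$.

The conditions on $U$ read

$$
f_0=-2\Lambda Z,\qquad f_{0,Y}=\Lambda\Big[\alpha_1-4f_{2,Y}-Y_0\big(\tfrac32\alpha_3+2\alpha_{1,Y}\big)\Big].\tag{18}
$$

The constant term in Eq. (17) equals one in two cases, which are those of Ref. [5].

- **Case 1:** $Y_0=-q^2$.
- **Case 2:** $Y_0\ne-q^2$ and $\alpha_1=u_Y=0$, that is, $\alpha_1=0$ and $\alpha_3=-2\alpha_{1,Y}$.

The remaining possibility, $Y_0\neq-q^2$ with $u_Y=0$ and $\alpha_1\ne0$, has a solid-angle deficit or excess.

A charged stealth solution needs $\kappa=\kappa_Y=0$. By Eqs. (3) and (9), these conditions are

$$
\begin{gathered}
b+4\alpha_1=0,\\
2\alpha_8=2\alpha_3-3\alpha_4-\alpha_7+6\alpha_{1,Y}-2\alpha_{6,Y}-Y_0(\alpha_4+\alpha_7+\alpha_8)_Y .
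\end{gathered}\tag{19}
$$

They agree with the tuning relations of Case 1-2 in Ref. [5]. The charged stealth Case 2-2 of that paper has $b(Y_0)=0$ and lies outside our assumptions.

## IV. The solutions with a varying norm

### A. The behavior at infinity

Consider a smooth solution that extends to $r\to\infty$, with $Y\to Y_0\in I$ and $a\to q$. We assume no rate of convergence, and first show that $p\to0$.

By Eq. (14b), the quantity $\delta=kp-2u\Phi+2u(Y_0)q$ satisfies

$$
\dot\delta=-\kappa p,\qquad \delta=kp+o(1).
$$

Hence $|\dot\delta|\le C|\delta|+o(1)$ for a constant $C$. Suppose that $|\delta|\ge\epsilon>0$ along a sequence $R_i\to\infty$. Then $\delta$ keeps its sign, with $|\delta|\ge\epsilon/2$, on an interval of $\ln R$ of fixed length after each sufficiently large $R_i$. Since $\dot\Phi=p$, the potential changes by at least a fixed amount on each interval. This contradicts its convergence, so $p\to0$ and $B\to q$.

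Consequently, $\Psi$ and $H$ tend to

$$
\Psi_0=2u_Y(q^2+Y_0),\qquad H_0=2u_{YY}(q^2+Y_0)-2u_Yw_Y+\frac{8u_Y^2q^2}{k},\tag{20}
$$

with the couplings evaluated at $Y_0$. Equation (12a) now forces $U_Y(Y_0)=0$, and also $\Psi_0=0$ if $U$ is constant. In particular, Eq. (18) is necessary even when the norm varies.

We consider the two generic ways of meeting these requirements.

- **Type I:** $U$ is constant, $\Psi_0=0$ and $H_0\ne0$.
- **Type II:** $U_Y(Y_0)=0$ and $U_{YY}(Y_0)\neq0$.

### B. The existence and uniqueness of the solutions

**Result 2.** *Let $(Y_0,q)$ be of Type I or II. For every pair $(M,Q)$, Eqs. (12) and (13) have exactly one solution near infinity such that, with $x=r$,*

$$
\begin{gathered}
Y=Y_0+O(r^{-2}),\qquad a=q+\frac Qr+O(r^{-2}),\qquad N=1+O(r^{-2}),\\
f=-\frac\Lambda3r^2+1+\alpha_1(Y_0)(q^2+Y_0)-\frac{2M}r+O(r^{-2}).
\end{gathered}\tag{21}
$$

*Its expansion in $1/r$ converges for large $r$. Every solution with $Y\to Y_0$ and $a\to q$ is one of these.*

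The proof rests on a choice of variables that makes infinity a regular point. Let $z=1/R$ and $J=d\Phi/dz$, so that

$$
p=-zJ,\qquad \Phi=B+zJ,\qquad \frac{dB}{dz}=-z\frac{dJ}{dz}.
$$

Equations (12b) and (15) become

$$
\frac{dY}{dz}=z\Theta,\qquad \frac{dB}{dz}=z\frac{\Gamma\Theta}{k},\qquad \frac{dJ}{dz}=-\frac{\Gamma\Theta}{k},\tag{22}
$$

where

$$
\Theta=\frac{2\kappa_YJ^2}{H}\quad\text{(Type I)},\qquad
\Theta=\frac{2(\Psi-\kappa_Yp^2)}{U_{YY}-z^2H}\quad\text{(Type II)}.\tag{23}
$$

The right-hand sides are analytic near $(z,Y,B,J)=(0,Y_0,q,Q)$ for every $Q$. By Cauchy's theorem, there is a unique solution with these initial values, and it is analytic in $z$ and $Q$.

We must check that this solution obeys the algebraic equation (12a). Along Eq. (22),

$$
\frac{d\Psi}{dz}=H\frac{dY}{dz}-2\kappa_YzJ^2 .
$$

With Eq. (23), this shows that $\Psi$ is conserved for Type I, and that $U_Y-z^2\Psi$ is conserved for Type II. In each case the conserved quantity vanishes at $z=0$, as required. Moreover, $\Phi:=B+zJ$ satisfies $d\Phi/dz=J$, so Eq. (12b) holds.

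The integral in Eq. (13) can be taken as $\int_0^z\Psi\Theta\,dz$, which is analytic. We also have $Y-Y_0=O(z^2)$ and $U-U(Y_0)=O(z^4)$. This gives Eq. (21), with $M=m-\kappa(Y_0)qQ/2$. Since $1/r=ze^{\sigma}$ is an analytic local coordinate, the series in $1/r$ converge.

Conversely, take any solution with $Y\to Y_0$ and $a\to q$. By Sec. IV A, it satisfies Eq. (22) for small $z>0$, and $zJ\to0$. It remains to show that $J$ has a finite limit.

- For Type II, $\Theta$ and $\Gamma$ are bounded. Thus $dJ/dz$ is bounded and $J$ converges.
- For Type I, $|dJ/dz|\le CJ^2$. Either $J\equiv0$, or $J$ has no zeros and $1/J$ has a bounded derivative. In the second case $1/J$ converges. If its limit were zero, we would have $|1/J|\le Cz$, contradicting $zJ\to0$.

Hence $J\to Q$ for some finite $Q$. The solution solves the regular initial-value problem above and coincides with the one constructed there.

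### C. The charged black hole solutions

Let $(Y_0,q)$ be of Type I or II and belong to Case 1 or 2. For $Q=0$, the solution is then the neutral one of Ref. [5], with

$$
f=f_S:=1-\frac{2M}r-\frac\Lambda3r^2 .
$$

We take $q\ne0$, $M>0$ and $9\Lambda M^2<1$, and denote by $r_g$ the smallest positive zero of $f_S$.

**Result 3.** *Suppose that, for all $r\ge r_g$,*

$$
q^2+Y_0f_S>0,\qquad H_0-r^2U_{YY}(Y_0)\neq0.\tag{24}
$$

*Then, for all sufficiently small $|Q|$, the solution of Result 2 is a black hole. The metric and the vector field are real and analytic on and outside a nondegenerate future horizon. The norm is constant if and only if $\kappa_Y(Y_0)Q=0$.*

The first inequality says that the neutral solution has a real, nonzero radial component. It is automatic in Case 1 with $\Lambda\ge0$. The second is automatic for Type I.

To prove the result, choose $r_1<r_g$ so that Eq. (24) holds for $r\ge r_1$, and let $z_1=1/r_1$. For $Q=0$, the solution of Eq. (22) is the constant $(Y_0,q,0)$. The denominator in Eq. (23) does not vanish along it on $[0,z_1]$.

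By analytic dependence on initial data, the solution exists on all of $[0,z_1]$ for small $|Q|$ and is jointly analytic in $(z,Q)$. At fixed $M$, it follows that $dr/dR>0$ and that $a$ has the sign of $q$. The simple zeros of $f_S$ persist, and no new zeros appear.

Next we check that $P>0$ on $(0,z_1]$. We use the fact that an analytic function of $(z,Q)$ which is positive on $[0,z_1]$ at $Q=0$ remains positive for small $|Q|$.

- If $\Lambda Y_0\ne0$, the function $z^2P$ has this property.
- If $\Lambda=0$ and $Y_0=-q^2$, then $P$ vanishes at $z=0$ for every $Q$. The function $P/z$ is analytic and equals $2Mq^2$ at $Q=0$.
- In the remaining cases, $P$ itself has this property.

Finally, choose $j=\operatorname{sgn}(q)\sqrt P$ and set $dv=dt+N\,dr/f$. Since $j^2-a^2=fY$,

$$
ds^2=-f\,dv^2+2N\,dv\,dr+r^2d\Omega^2,\qquad A=a\,dv+\frac{NY}{a+j}\,dr.\tag{25}
$$

The denominator $a+j$ never vanishes. Both fields are therefore analytic across the horizon, where the field equations hold by continuity. The statement about the norm follows from Eq. (16) and uniqueness. This proves Result 3.

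The leading variation of the norm can be given at every radius. Equations (12) imply that $Y$ and $B$ do not change at order $Q$. At order $Q^2$ they give $B-q=2u_Yq\,(Y-Y_0)/k$ and

$$
Y=Y_0+\frac{\kappa_YQ^2}{r^2\,(H_0-r^2U_{YY})}+O(Q^3),\tag{26}
$$

with the couplings evaluated at $Y_0$. For Type II with $\kappa_Y\neq0$, this shows that the second condition in Eq. (24) is also necessary for a family that is smooth in $(r,Q)$. Otherwise Eq. (26) has a pole on or outside the horizon.

If $f_0\equiv0$, the equations are invariant under a common rescaling of $r$, $M$ and $Q$. The smallness condition then takes the form $|Q|<c(q)M$. In Case 1, $q$ may take any nonzero value with $-q^2\in I$ and $H_0\ne0$. We thus obtain a three-parameter family $(M,Q,q)$ of asymptotically flat black holes in a fixed theory.

| Charged solution | Relations at $Y_0$ beyond those of the neutral solution | Obtained in |
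|---|---|---|
| Stealth | $\kappa=\kappa_Y=0$ | Ref. [5] |
| Reissner-Nordström type | $\kappa_Y=0$ | Ref. [5] |
| Varying norm | None, only inequalities | Result 3 |

## V. The exact solutions

### A. The integrable classes

The master equations can be integrated in two classes of theories, each containing free functions.

- **Constant $\kappa$, arbitrary $U$.** Here $\Gamma=-k_YB$, so Eq. (12b) says that $kB$ is a constant $s$. The general solution is

$$
R^2U_Y=2u_Y\Big(\frac{s^2}{k^2}-w\Big),\qquad R\Phi=s\int\frac{dR}{k},\tag{27}
$$

together with Eq. (13). The first equation is algebraic for $Y(R)$.

- **Constant $U$ and $k$, with $u=\gamma w+\text{const}$ and $u_Y\neq0$.** Here $\gamma$ is a constant. Equation (12a) gives $w=\Phi^2+2\Phi p$, and Eq. (14b) becomes $(k-4\gamma\Phi^2)(p+\dot p)=4\gamma\Phi p^2$. Hence

$$
|k-4\gamma\Phi^2|^{1/2}\,R^2\frac{d\Phi}{dR}=\text{const}.\tag{28}
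$$

This equation is separable, and the metric requires no further integration.

### B. The black holes without an extremality bound

In units with reduced Planck mass $M_p^2=2$, consider the polynomial theory

$$
\begin{gathered}
f_2=1-\frac{Y^2}{16\nu^2},\qquad \alpha_1=-\alpha_2=-\frac{Y}{16\nu^2},\qquad \alpha_3=-\alpha_4=\alpha_7=\frac3{8\nu^2},\\
\alpha_6=-1-\alpha_1,\qquad f_0=\alpha_5=\alpha_8=0,
\end{gathered}\tag{29}
$$

where $\nu>0$ is a constant. It tends to the Einstein-Maxwell theory as $\nu\to\infty$.

This theory has $Z=b=1$, $\sigma=\tau=0$, $k=1/2$, $w=-Y$ and $u_Y=1/(8\nu^2)$. It belongs to the second class above, with $\gamma=-1/(8\nu^2)$.

Write $q=\nu\sinh\psi_0$ and $c=Q\cosh\psi_0$, and let $[\,\cdot\,]_{\psi_0}^{\psi}$ denote the difference of the values at $\psi$ and $\psi_0$. Equation (28) integrates to

$$
a=\nu\sinh\psi,\qquad \frac cr=\frac\nu4\Big[2\psi+\sinh2\psi\Big]_{\psi_0}^{\psi},\qquad p=-\frac{c}{r\cosh\psi},\qquad Y=-a^2-2ap.\tag{30}
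$$

The second relation determines $\psi(r)$ uniquely for every $r>0$. Equation (13) gives

$$
f=1-\frac{2m}r-\frac{ap}2\Big(1+\frac{a^2}{4\nu^2}\Big)-\frac{p^2}4\cosh^2\psi .
$$

We insert Eq. (30), using its second relation to remove one factor of $c/r$ from the last term. The result is

$$
f=h=1-\frac{2M}r+\frac{\nu c}{8r}\Big[3\tanh\psi-\psi\Big]_{\psi_0}^{\psi}.\tag{31}
$$

Differentiation yields

$$
\dot Y=-\frac{2p^2}{\cosh^2\psi},\qquad \frac{d(rf)}{dr}=1+\frac{p^2(\sinh^2\psi-2)}{8\cosh^2\psi}.\tag{32}
$$

The spacetime is asymptotically flat, and the norm is strictly monotonic for every $Q\neq0$.

Now take $q\ge\sqrt2\,\nu$, with any $M>0$ and any $Q>0$. Then $\psi>\psi_0$ and $p<0$. The function $3\tanh\psi-\psi$ decreases in this range, so $f<1-2M/r$. Also $d(rf)/dr\ge1$. Therefore $f$ has exactly one zero, which is simple and lies at $r>2M$.

On and outside this zero, $0\le f<1$, and hence

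$$
P=a^2+fY\ \ge\ \min(a^2,\,a^2+Y)=\min(a^2,\,-2ap)>0 .
$$

By Eq. (25), the solution is regular on the future horizon. Equations (30) and (31) thus describe black holes with arbitrarily large $Q/M$.

## VI. The relation to the degeneracy conditions

The derivations above use only Eq. (4). We now show that it is the degeneracy condition of Ref. [6] when $\alpha_2=-\alpha_1$ and $Zb\neq0$.

Reference [6] expands the action in derivatives along the normal to a foliation. The scalar block of the resulting kinetic matrix involves four velocities: those of the normal and longitudinal components of $A_\mu$, and two components of the extrinsic curvature. Degeneracy means that the determinant of this block vanishes identically. At fixed $Y$, the determinant is a polynomial in the square of the normal component of $A_\mu$. The condition can therefore be tested equally well with a spacelike normal.

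For the surfaces $x=\text{const}$ in Eq. (5), the four velocities are invertible linear combinations of $(R',\tilde f',\Phi',Y')$. The determinant is thus a nonzero multiple of the Hessian determinant of Eq. (10).

The square bracket in Eq. (10) is a nondegenerate quadratic form in $(R',\tilde f',\Phi')$, because $k\ne0$. The Hessian determinant is therefore a nonzero multiple of $\mathcal E_1f+\mathcal E_2a^2$. It vanishes for all $f$ and $a$ exactly when Eq. (4) holds. As a check, Eq. (3.8) of Ref. [6] reduces to $Z^2b\,\mathcal E_1$ for $\alpha_2=-\alpha_1$.

The other subclasses of Class A have $Z\equiv0$ (A1 and A2) or $b\equiv0$ (A3). Our analysis covers the part of Class A in which both kinetic coefficients are nonzero.

## VII. The special cases in the (beyond-)generalized Proca theories

### A. The general couplings

The quartic-order beyond-generalized Proca theories with a Maxwell term [6,10] correspond to

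$$
\begin{gathered}
f_0=G_2,\qquad f_2=G_4,\qquad \alpha_1=-\alpha_2=2G_{4,Y}+YG_B,\\
\alpha_3=-\alpha_4=\alpha_7=2G_B,\qquad \alpha_6=-1-\alpha_1,\qquad \alpha_5=\alpha_8=0 .
\end{gathered}\tag{33}
$$

They have $b=1$ and $\sigma=\tau=0$, and they satisfy Eq. (4). The theory (29) is of this form.

Result 1 shows that their static equations with $j\neq0$ form a closed system wherever $H-R^2U_{YY}\ne0$. The supplementary conditions imposed in Ref. [11] are not needed.

The generalized Proca theories have $G_B=0$, and we may take $\kappa=(1+8G_{4,Y})/(2Z)$. This is constant for

$$
G_4=\frac1{2\kappa}+C\sqrt{2+\kappa Y},
$$

with any constant $C$. Equation (27) solves these theories for arbitrary $G_2$. For $\kappa=0$ one has instead $G_{4,Y}=-1/8$, the case $\beta=1/4$ that was solved for linear $G_2$ in Ref. [7].

### B. The coupling to the Einstein tensor

Let $G_2=G_B=0$ and $G_4=(M_p^2-\beta Y)/2$. In Case 1,

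$$
\kappa_Y=\frac{\beta(4\beta-1)}{(M_p^2-\beta q^2)^2},\qquad
H_0=\frac{4\beta^2\,[M_p^2+\beta(8\beta-3)q^2]}{(M_p^2-\beta q^2)^3}.\tag{34}
$$

Result 3 gives asymptotically flat charged black holes with $Z\neq0$ for every $\beta\neq0$, apart from isolated values of $q$. Their norm is constant only for $\beta=1/4$. This proves the existence and uniqueness of solutions of the kind studied by series and numerical methods in Refs. [8,9].

### C. The theories with luminal gravitational waves

Let $G_2=0$ and $\alpha_1=0$ in Eq. (33), with $G_4$ arbitrary. Then

$$
u_Y=-\frac{2G_{4,Y}}{YG_4},\qquad \kappa_Y=-\frac{G_{4,Y}(Y+8G_4)}{2YG_4^2},\qquad
H_0=2u_Y\Big(1+16G_{4,Y}-\frac{2q^2G_{4,Y}}{G_4}\Big),\tag{35}
$$

where $H_0$ is evaluated at $Y_0=-q^2$.

For $G_{4,Y}\ne0$, the charged constant-norm solution requires $q^2=8G_4(-q^2)$, in agreement with Ref. [11]. Result 3 supplies charged black holes at every other nonzero $q$ with $H_0\neq0$.

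Reference [11] showed that, in these theories with $G_4>0$, odd-parity perturbations of a static, spherically symmetric solution have positive kinetic terms and luminal high-frequency speeds outside the horizon. That result applies to the new solutions.

## VIII. Conclusions

We have reduced the static, spherically symmetric equations of Class A4, on the branch with a nonzero radial component, to the master equations (12) and the metric formula (13). The reduction holds for arbitrary coupling functions.

For the generic asymptotics of Types I and II, we have found all solutions with a convergent norm and potential. The tuning relations of Ref. [5] are needed to keep the norm constant and the metric of Schwarzschild form. Charged black holes exist without them. In general we have proved this for sufficiently small charge, while the theory (29) has explicit black holes with arbitrarily large $Q/M$.

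We have not treated the branch $j\equiv0$, Classes A1–A3, B and C, or the nongeneric asymptotics outside Types I and II. Nor have we established full linear stability. The charged stealth solution with $\beta=1/4$ has an odd-parity instability [17], and related scalar-tensor solutions are strongly coupled [18]. The even-parity perturbations of the black holes in Sec. VII C are therefore a natural next problem.

## Appendix A: The derivation of the reduced Lagrangian

Varying the action within the static, spherically symmetric sector gives all nontrivial field equations [19]. The ansatz (5) omits $g_{tx}$. Under $t\to t+\xi(x)$, its only first-order changes are $\delta g_{tx}=-f\xi'$ and $\delta A_x=a\xi'$. Thus the $g_{tx}$ equation follows from the $A_x$ equation wherever $f\ne0$.

Let $E_\mu=A^\nu F_{\nu\mu}$, so that $A^\nu S_{\nu\mu}=E_\mu+\partial_\mu Y$. For $\alpha_2=-\alpha_1$,

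$$
\begin{aligned}
\mathcal L_C={}&-\alpha_1\big[(\nabla\!\cdot\!A)^2-\nabla_\mu A_\nu\nabla^\nu A^\mu\big]+\tfrac14(\alpha_1+\alpha_6)F_{\mu\nu}F^{\mu\nu}+\tfrac12\alpha_3(A\!\cdot\!\partial Y)\,\nabla\!\cdot\!A\\
&+\tfrac14\big[\alpha_4(\partial Y)^2+\alpha_5(A\!\cdot\!\partial Y)^2+(2\alpha_4+\alpha_8)E\!\cdot\!\partial Y+(\alpha_4+\alpha_7+\alpha_8)E^2\big].
\end{aligned}
$$

It suffices to compute with $N=1$, since $N$ is restored by $dx\to N\,dx$. Then $A^t=-a/f$ and $A^x=j$, and

$$
\nabla_tA^t=\frac{jf'}{2f},\qquad \nabla_tA^x=-\frac{af'}2,\qquad \nabla_xA^t=-\frac{a'}f+\frac{af'}{2f^2},\qquad \nabla_xA^x=j'-\frac{jf'}{2f}.
$$

The two angular diagonal components equal $jr'/r$. The $(t,x)$ block has trace $j'$ and determinant $f'Y'/4$. Therefore

$$
r^2\,\nabla\!\cdot\!A=(r^2j)',\qquad
r^2\big[(\nabla\!\cdot\!A)^2-\nabla_\mu A_\nu\nabla^\nu A^\mu\big]=\tfrac12r^2f'Y'+2r'(rP)'.
$$

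The remaining scalars are

$$
\begin{gathered}
F_{\mu\nu}F^{\mu\nu}=-2a'^2,\qquad E^2=-Ya'^2,\qquad E\!\cdot\!\partial Y=aa'Y',\\
(\partial Y)^2=fY'^2,\qquad A\!\cdot\!\partial Y=jY',\qquad
r^2\mathcal R=2+2r'(rf)'-(r^2f'+4rr'f)'.
\end{gathered}
$$

We multiply the Lagrangian density by $r^2$, integrate the last term of $f_2r^2\mathcal R$ by parts, and substitute $P=a^2+fY$. The coefficient of $r'(rf)'$ is $2Z$. That of $Y'(r^2f'+4rr'f)$ is

$$
f_{2,Y}-\tfrac12\alpha_1+\tfrac14Y\alpha_3=2Z\sigma_Y .
$$

Collecting the other terms gives Eqs. (6) and (7).

## Appendix B: The Einstein-Maxwell and scalar-tensor limits

In the Einstein-Maxwell theory, $u=U=0$ and $k=\kappa=1/M_p^2$. Equation (12a) is an identity and leaves $Y$ arbitrary, as gauge invariance requires. Equation (12b) gives $a=q+Q/r$, and Eq. (13) gives

$$
f=h=1-\frac{2M}{r}+\frac{Q^2}{2M_p^2r^2}.
$$

For $A_\mu=\partial_\mu\phi$ with $\phi=qt+\varphi(r)$, we set $\tau=0$ and hold $\Phi=q$ fixed in the variation. Equation (4) becomes the degeneracy condition of the Class Ia quadratic degenerate higher-order scalar-tensor theories [20]. Equation (12b) is absent, and Eq. (12a) becomes

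$$
R^2U_Y=2u_Y(q^2-w).
$$

This is an algebraic equation for the kinetic term, of the type found in Refs. [15,16].
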